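\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Effective non-uniform hyperbolicity]{Effective non-uniform hyperbolicity of the Kontsevich-Zorich cocycle for generic quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on the principal stratum of quadratic differentials of genus $g$ with $p$ simple poles, the invariant Lyapunov exponents of the Kontsevich-Zorich cocycle satisfy $\lambda_k^+>(g-k+1)/(6g-7+2p)$ for $1\le k\le g$. The bound follows from an exact formula for the sum of the smallest positive exponents, obtained by integrating by parts along unstable leaves. We apply it to deviations in homology. We also show that Trevi\~no's conjecture on the simplicity of the whole spectrum of the orienting double cover is false.
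\end{abstract}
\maketitle

The way in which a long leaf of a typical measured foliation winds around a surface is governed by the Lyapunov exponents of the Kontsevich-Zorich cocycle \cite{Zo,Ko}. For orientable foliations, Forni \cite{Fo} proved that these exponents are non-zero, and Avila and Viana \cite{AV} proved that they are distinct. A non-orientable foliation becomes orientable on a double cover. There the cocycle splits into an invariant part, which is the cocycle of the original surface, and an anti-invariant part. Trevi\~no \cite{Tr} proved that neither part has a zero exponent. Later Guti\'errez-Romo \cite{GR} in many cases, and Bell, Delecroix, Gadre, Guti\'errez-Romo and Schleimer \cite{BDGGS} in general, proved that each part has simple spectrum.

These theorems do not say how far from zero the exponents are, and the known quantitative results do not reach the small exponents. Eskin, Kontsevich and Zorich \cite{EKZ} computed the sum of the positive exponents. For generic holomorphic quadratic differentials the sum of the $g$ invariant exponents is asymptotic to $5g/18$ \cite{EKZ,Ag}, which is compatible with most of them being zero. The inequalities of Eskin, Kontsevich, M\"oller and Zorich \cite{EKMZ} bound sums of the largest exponents from below, and thus the smallest ones from above. Fougeron's bound \cite{Fou} is also from above. To our knowledge, no positive lower bound for the smallest exponent, explicit in the genus, was known.

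In this paper we give such a bound for the principal strata, that is, for Lebesgue-almost all quadratic differentials of genus $g$ with $p$ simple poles. We prove (Theorem \ref{thm:main}) that
$$\lambda_k^+>\frac{g-k+1}{6g-7+2p}\qquad\mbox{for all } 1\le k\le g .$$
In particular $\lambda_g^+>1/(6g-7)$ for holomorphic differentials. Moreover, for $p=0$ and any $\varepsilon>0$, all but at most $\varepsilon g$ of the $g$ exponents exceed $\varepsilon/6$, whatever the genus.

The main ingredient is a new formula for the sum of the smallest exponents. The formulas of Kontsevich \cite{Ko} and Forni \cite{Fo} (see also \cite{FMZ}) involve the derivative of the period matrix along the Teichm\"uller disk. This derivative is an oscillating integral, and it can vanish. We use instead the derivatives in \emph{all} directions of the unstable leaf, along which the unstable Oseledets flag is constant. Their squares add up to a positive integral, which the Cauchy-Schwarz inequality bounds from below at every point.

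Two earlier ideas lie behind this. The first is that of computing exponents by Stokes' theorem on the leaves of a foliation. It goes back to Kontsevich and Forni, and has a version for K\"ahler manifolds due to Daniel and Deroin \cite{DD}. For the sum of all positive exponents our formula is a curvature version of Kontsevich's cohomological formula (compare \cite{CMS}). The second is that an unstable leaf of a principal stratum is an open piece of Teichm\"uller space \cite{HM}, on which extremal length is a K\"ahler potential; see Liu and Su \cite{LS}, Miyachi \cite{Mi}, and the related work of Dumas \cite{Du}. This explains the positivity, although our proof is a direct computation.

Trevi\~no also conjectured that the spectrum of the whole double cover is simple. After \cite{BDGGS}, the remaining question was whether an invariant exponent can equal an anti-invariant one. We show that this happens in $\Q(4,-1^4)$ and $\Q(2,2,-1^4)$, so the conjecture is false (Theorem \ref{thm:repeat}). This is a short consequence of a formula of \cite{EKZ}, which we have not seen pointed out.

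Our lower bounds do not cover the whole range of Trevi\~no's theorem: we obtain none for the anti-invariant exponents or for the lower strata. The appendix shows that the constant would have to change in those cases. Nor do we prove an upper bound of order $1/g$ for $\lambda_g^+$.

In Section \ref{sec:flat} we fix notation and construct cutoff functions on a principal stratum. In Section \ref{sec:KZ} we recall the cocycle, its unstable flag and the variation of the period matrix. Section \ref{sec:NUH} contains the formula and the lower bounds, Section \ref{sec:repeat} the counterexamples, and Section \ref{sec:dev} the application to deviations. The appendix compares the bounds with known values.

\section{Flat Surfaces and the Principal Strata}\label{sec:flat}

Let $\Q_\kappa$ be the stratum of non-orientable quadratic differentials $q$ on a surface $M$ of genus $g$, with singularities of orders $\kappa=\{n_1,\dots,n_\tau\}$, where $n_i\ge-1$ and $n_i\neq0$. On the orienting double cover $\hat M$ the pullback of $q$ is the square of an abelian differential $\omega$, which is anti-invariant under the deck involution $\sigma$. If $2n$ of the orders are odd, then $\hat M$ has genus $\hat g=g+g_-$, where $g_-=g-1+n$.

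The \emph{principal strata} of positive genus are
$$\Q=\Q(1^{4g-4+p},-1^p),\qquad g\ge2,\ p\ge0\quad\mbox{or}\quad g=1,\ p\ge2 .$$
They are connected, of complex dimension
$$N=6g-6+2p\ge 4 .$$
We fix one of them for the rest of this section. We replace it by a finite cover which is a manifold and over which $\omega$ is single-valued; this affects none of the averages below. Let $\hat\Sigma\subset\hat M$ be the preimage of the zeros and poles. It is the set of fixed points of $\sigma$, and the cone angles of $\omega$ there are $6\pi$ and $2\pi$.

Forms on $M$ are identified with their pullbacks. For a $\sigma$-invariant $2$-form we write $\int_M=\frac12\int_{\hat M}$, and for a holomorphic $1$-form we write $|\phi|^2=\frac i2\phi\wedge\bar\phi$. The space $H=H^1_-(\hat M;\R)$ of anti-invariant classes has dimension $N$. It carries the symplectic form $\Omega(c,c')=\int_Mc\wedge c'$, which we extend bilinearly to $H\otimes\C$. Each $c\in H$ is the class of $\Re\phi$ for a unique anti-invariant holomorphic form $\phi$, and its Hodge norm is given by
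\begin{equation}\label{eq:hodge}
\|c\|^2=\int_M|\phi|^2=\Omega(\Re\phi,\Im\phi).
\end{equation}
We have $|\Omega(c,c')|\le\|c\|\,\|c'\|$.

The periods $z=[\omega]=x+iy$, with $x,y\in H$, are local coordinates on $\Q$. Changes of coordinates are real linear maps preserving $\Omega$. The area of $q$ is
$$A=\int_M|q|=\Omega(x,y)=\|y\|^2 .$$
We use small product charts $U_x\times U_y$. A \emph{plaque} is a set $U_x\times\{y\}$, and its tangent space is $H$. For a function $f$, we denote by $\|df\|$ the supremum of $|df(c)|$ over $c\in H$ with $\|c\|=1$. Thus only derivatives along plaques enter into $\|df\|$.

Let $\mu$ be the canonical absolutely continuous probability measure on $\Q^{(1)}=\{A=1\}$, and let $\nu$ be the probability measure on $\Q$ proportional to $e^{-A}dx\,dy$. In polar coordinates one sees that, under $\nu$, the differential $q/A$ has law $\mu$ and is independent of $A$, and that $A$ has density $s^{N-1}e^{-s}/(N-1)!$. Hence
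\begin{equation}\label{eq:gamma}
\int_\Q \frac{F(q/A)}{A}\,d\nu=\frac1{N-1}\int_{\Q^{(1)}}F\,d\mu\qquad\mbox{for } F\ge0 .
\end{equation}

Let $\ell(q)$ be the length of the shortest saddle connection, with endpoints in $\hat\Sigma$. We use two standard facts. The sets $\{\ell\ge\varepsilon,\ A\le R\}$ are compact, and $\mu\{\ell\le\varepsilon\}\le C\varepsilon^2$ for a constant $C$ depending on the stratum \cite{MS91,EM}. The second fact and \eqref{eq:gamma} give
\begin{equation}\label{eq:thin}
\nu\{\ell\le\varepsilon\}\le C\varepsilon^2 .
\end{equation}

\begin{lemma}\label{lem:systole}
The function $\ell$ is locally Lipschitz, and $\|d\ell\|\le C_0$ almost everywhere, for an absolute constant $C_0$.
\end{lemma}
\begin{proof}
Near any point, $\ell$ is the minimum of the finitely many functions $|\int_\gamma\omega|$, where $\gamma$ runs over the shortest saddle connections at that point. The chain $\gamma-\sigma\gamma$ is closed, so the derivative of $\int_\gamma\omega$ in the direction $c=[\Re\phi]$ is $\int_\gamma\Re\phi$. It is therefore enough to show that $|\int_\gamma\phi|\le C_0\|c\|$.

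Lift $\gamma$ to the universal cover of $\hat M$, which is non-positively curved. Consider the three balls of radius $\ell/3$ centered at the endpoints and at the midpoint of the lift. Distinct lifts of points of $\hat\Sigma$ are at distance at least $\ell$, so each ball is a flat cone of angle $2\pi$ or $6\pi$. Non-contractible closed curves have length at least $\ell$, so each ball embeds in $\hat M$.

The segment $\gamma$ consists of four segments of length $\ell/4$, each issuing from one of the three centers. Identify the corresponding ball conformally with the unit disk, the center going to $0$. The segment then lies in $\{|w|\le(3/4)^{1/3}\}$. By the Cauchy estimates, the integral of $\phi$ along it is at most an absolute constant times $(\int_{\hat M}|\phi|^2)^{1/2}=\sqrt2\,\|c\|$.
\end{proof}

\begin{lemma}\label{lem:cutoff}
There are compactly supported Lipschitz functions $\chi_r:\Q\to[0,1]$, $r\in\mathbb N$, which increase to $1$ and satisfy $\int\|d\chi_r\|^2\,d\nu\to0$.
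\end{lemma}
\begin{proof}
Let $\psi(s)=\max(0,\min(1,s))$ and
$$\chi_r=\psi\left(2+\frac{\log\ell}{r}\right)\psi(r+1-A).$$
These functions increase to $1$, and $\chi_r$ is supported in $\{\ell\ge e^{-2r},\ A\le r+1\}$. By Lemma \ref{lem:systole} and the identity $\|dA\|^2=\|y\|^2=A$,
$$\int\|d\chi_r\|^2d\nu\le\frac{2C_0^2}{r^2}\int_{\{e^{-2r}\le\ell\le e^{-r}\}}\frac{d\nu}{\ell^2}+2\int_{\{A\ge r\}}A\,d\nu .$$
By \eqref{eq:thin}, each of the $r$ sets $\{e^{-s-1}\le\ell\le e^{-s}\}$, $r\le s<2r$, contributes at most $Ce^2$ to the first integral on the right. Both terms thus tend to zero.
\end{proof}

\section{The Kontsevich-Zorich Cocycle}\label{sec:KZ}

\subsection{The exponents}
The Teichm\"uller flow is given in period coordinates by $g_t(x+iy)=e^tx+ie^{-t}y$. On the unit area locus of each connected component of a stratum, it preserves the canonical probability measure and is ergodic \cite{Ma,Ve}. The Kontsevich-Zorich cocycle is the parallel transport of $H^1(\hat M;\R)$ along the flow. It preserves the two eigenspaces of $\sigma^*$ and is symplectic on each. We write $\lambda_1^+\ge\dots\ge\lambda_g^+$ and $\lambda_1^-\ge\dots\ge\lambda_{g_-}^-$ for the upper halves of the spectra of the invariant and anti-invariant parts. The following results hold on every connected component of every stratum $\Q_\kappa$.

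\begin{theorem}[Trevi\~no {\cite[Theorem 2]{Tr}}]\label{thm:Tr}
All the $\lambda_i^\pm$ are positive. Moreover $\lambda_1^-=1$, and all the others are smaller than $1$.
\end{theorem}

\begin{theorem}[\cite{BDGGS}]\label{thm:simple}
Each of the sequences $(\lambda_i^+)$ and $(\lambda_i^-)$ is strictly decreasing.
\end{theorem}

\begin{theorem}[Eskin-Kontsevich-Zorich {\cite[Theorem 2]{EKZ}}]\label{thm:EKZ}
$$\sum_{i=1}^{g_-}\lambda_i^--\sum_{i=1}^g\lambda_i^+=\frac14\sum_{n_i\ \mathrm{odd}}\frac1{n_i+2}.$$
\end{theorem}

\subsection{The unstable flag}
From here to the end of Section \ref{sec:NUH} we work on a principal stratum $\Q$. By Poincar\'e duality we identify the invariant part of the cocycle with parallel transport in $H_1(M;\R)$. The Hodge norm $\|a\|_q$ of a cycle is the supremum of $|\int_a\alpha|$ over holomorphic forms on $M$ with $\int_M|\alpha|^2=1$. By quasi-invariance of the Dirichlet integral, a $\Lambda$-quasiconformal map changes this norm by a factor of at most $\sqrt\Lambda$. In particular
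\begin{equation}\label{eq:lip}
e^{-|t|}\|a\|_q\le\|a\|_{g_tq}\le e^{|t|}\|a\|_q .
\end{equation}

Call $k\in\{0,\dots,g\}$ \emph{admissible} if $k=0$, $k=g$, or $\lambda_k^+>\lambda_{k+1}^+$. By Theorem \ref{thm:simple} every $k$ is admissible, but our lower bounds will not depend on this. Put $V_0=\{0\}$ and, for admissible $k\geq1$ and \emph{every} $q\in\Q$,
$$V_k(q)=\Big\{a\in H_1(M;\R):\ \limsup_{t\to+\infty}\frac1t\log\|a\|_{g_{-t}q}\le-\lambda_k^+\Big\}.$$
These subspaces are invariant under the flow and under rescaling of $q$. For almost every $q$, the space $V_k(q)$ is the sum of the Oseledets subspaces of the $k$ largest exponents. It then has dimension $k$ and lies in $V_g(q)$, which is Lagrangian by Theorem \ref{thm:Tr}. The next fact is well known.

\begin{lemma}\label{lem:flag}
In a small product chart, $V_k$ is constant on every plaque.
\end{lemma}
\begin{proof}
Choose a triangulation by saddle connections which persists throughout the chart. Let $q$ and $q'$ lie on the same plaque, and consider the map between them which is affine on each triangle. Its linear parts have the form $\left(\begin{smallmatrix}u&v\\0&1\end{smallmatrix}\right)$ with $u>0$. As a map from $g_{-t}q$ to $g_{-t}q'$, it has linear parts $\left(\begin{smallmatrix}u&e^{-2t}v\\0&1\end{smallmatrix}\right)$, so it is quasiconformal uniformly in $t\ge0$. The two Hodge norms are therefore comparable uniformly in $t\ge0$.
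\end{proof}

By Fubini's theorem, on almost every plaque $V_k\subset V_g$ is a constant flag consisting of a $k$-dimensional subspace and a Lagrangian subspace. We consider only such plaques.

\subsection{Variation of the period matrix}
Let $a_1,\dots,a_g,b_1,\dots,b_g$ be a locally constant symplectic basis of $H_1(M;\R)$. Let $\alpha_i$ be the holomorphic forms on $M$ with $\int_{a_j}\alpha_i=\delta_{ij}$, and let $\Pi_{ij}=\int_{b_j}\alpha_i$. The matrix $\Pi$ is symmetric and depends smoothly on $z$. By the bilinear relations, $\Im\Pi$ is the Gram matrix of the $\alpha_i$, and hence $(\Im\Pi)^{-1}$ is the Gram matrix of the $a_i$. The following is Rauch's formula in period coordinates.

\begin{lemma}\label{lem:rauch}
The form $\xi_{ij}=\alpha_i\alpha_j/\omega$ is holomorphic and anti-invariant on $\hat M$, and
$$d\Pi_{ij}(\dot z)=\Omega(\xi_{ij},\dot z)\qquad\mbox{for all }\dot z\in H\otimes\C .$$
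\end{lemma}
\begin{proof}
At a point of $\hat\Sigma$ the pullback of each $\alpha_i$ vanishes, while $\omega$ vanishes to order at most two. Since $\omega$ has no other zeros, $\xi_{ij}$ is holomorphic. It is anti-invariant because $\omega$ is.

Represent $\dot z$ by a smooth, closed, anti-invariant form $\eta$ which vanishes near $\hat\Sigma$. For small real $s$, the form $\omega+s\eta$ defines the point of $\Q$ with periods $z+s\dot z$. The corresponding normalized forms are pointwise multiples of $\omega+s\eta$. Their derivatives $\dot\alpha_i$ at $s=0$ therefore have $(0,1)$-part $(\alpha_i/\omega)\eta^{0,1}$. Moreover $\dot\alpha_i$ is closed and has zero $a$-periods. The bilinear relations give
$$d\Pi_{ij}(\dot z)=\int_M\alpha_j\wedge\dot\alpha_i=\int_M\xi_{ij}\wedge\eta=\Omega(\xi_{ij},\dot z).\qedhere$$
\end{proof}

\section{Effective Non-Uniform Hyperbolicity}\label{sec:NUH}

In this section we construct a vector field tangent to the plaques. Its divergence is positive, and the derivative of the area along it measures the growth of the cocycle. Integration by parts against $e^{-A}$ then equates the averages of these two quantities. Fix an admissible $k<g$ and put $m=g-k$.

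\begin{definition}
Let $W_k(q)$ be the space of holomorphic $1$-forms on $M$ whose periods on $V_k(q)$ vanish. For an orthonormal basis $\beta_1,\dots,\beta_m$ of $W_k(q)$, put
$$K_k=\sum_{i=1}^m|\beta_i|^2,\qquad D_k(q)=\int_M\frac{K_k^2}{|q|}.$$
\end{definition}

The area form $K_k$ does not depend on the basis and has total mass $m$. The quotient $K_k^2/|q|$ is again an area form. By Lemma \ref{lem:rauch}, $D_k$ is at most a sum of squared Hodge norms of derivatives of the period matrix, so it is locally bounded on $\Q$.

On a plaque, choose a constant symplectic basis which is \emph{adapted}, meaning that $a_1,\dots,a_k$ span $V_k$ and $a_1,\dots,a_g$ span $V_g$. Then $\alpha_{k+1},\dots,\alpha_g$ is a basis of $W_k$. Write
$$P=(\Pi_{ij})_{k<i,j\le g}=X+iY,$$
so that $Y$ is the Gram matrix of this basis. Below, the indices $i,j$ run independently from $k+1$ to $g$.

The periods of the forms in $W_k$ descend to $V_k^\perp/V_k$, where $\perp$ refers to the intersection form. The matrix $P$ is their period matrix in the basis $(a_i,b_i)_{i>k}$ of this quotient. A change of adapted basis preserves the Lagrangian $V_g/V_k$. It therefore replaces $P$ by $GPG^T+S$, with $G$ real and invertible and $S$ real and symmetric, and every $G$ occurs. Consequently the expressions
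$$\theta=\frac12\tr(Y^{-1}dX),\qquad \Phi=-\frac12\tr\big(Y^{-1}dY(\bar z)\big)$$
do not depend on the adapted basis. Here $\bar z=x-iy$ is the generator of the flow, and the basis is held constant when differentiating. We may also arrange that $Y$ is the identity at any given point.

Define a vector field $Z$, tangent to the plaques, by
$$\Omega(Z,c)=\theta(c)\qquad\mbox{for all }c\in H .$$
It is measurable on $\Q$ and smooth along almost every plaque. Its divergence is taken along plaques, with respect to the Lebesgue measure $dx$.

\begin{lemma}\label{lem:field}
The vector field $Z$ satisfies
$$\dv Z=\frac12D_k,\qquad\|Z\|^2\le\frac m4D_k,\qquad dA(Z)=\frac12\Phi .$$
\end{lemma}
\begin{proof}
Let $h_{ij}=[\Re\xi_{ij}]\in H$. By Lemma \ref{lem:rauch}, for $c\in H$,
$$dX_{ij}(c)=\Omega(h_{ij},c),\qquad dY_{ij}(c)=\Omega(\Im\xi_{ij},c).$$
So $Z=\frac12\sum_{i,j}(Y^{-1})_{ij}h_{ij}$. Moreover $h_{ij}$ is the Hamiltonian vector field of $X_{ij}$ for the constant symplectic form $\Omega$ on the plaque, and hence has divergence zero.

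Choose the basis so that $Y$ is the identity at the point under consideration. At this point the $\alpha_i$, $i>k$, are orthonormal and $d(Y^{-1})=-dY$. By \eqref{eq:hodge},
$$\dv Z=-\frac12\sum_{i,j}dY_{ij}(h_{ij})=\frac12\sum_{i,j}\int_M|\xi_{ij}|^2=\frac12\int_M\frac{\big(\sum_i|\alpha_i|^2\big)^2}{|q|}=\frac12D_k .$$
At the same point $Z=\frac12\sum_ih_{ii}$, so $\|Z\|^2\le\frac m4\sum_i\int_M|\xi_{ii}|^2\le\frac m4D_k$.

Finally, $A=\Omega(x,y)$ gives $dA(Z)=\Omega(Z,y)=\theta(y)$, where $y$ is regarded as a vector tangent to the plaque. Since $\xi_{ij}$ and $\omega$ are both holomorphic, $\Omega(\xi_{ij},z)=0$. As $\bar z=z-2iy$, Lemma \ref{lem:rauch} gives $dP(\bar z)=-2i\,dP(y)$. Thus $dY(\bar z)=-2\,dX(y)$, which means that $\Phi=2\theta(y)$.
\end{proof}

\begin{lemma}\label{lem:growth}
We have $|\Phi|\le m$ and $\int\Phi\,d\nu=\lambda_{k+1}^++\dots+\lambda_g^+$.
\end{lemma}
\begin{proof}
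Transport an adapted basis along the flow. It stays adapted, and $\Phi(g_tq)$ is the derivative in $t$ of $-\frac12\log\det Y$. The Gram matrix of $a_1,\dots,a_g$ is $(\Im\Pi)^{-1}$, so Jacobi's identity for complementary minors gives
$$-\frac12\log\det Y=\log\|a_1\wedge\dots\wedge a_g\|-\log\|a_1\wedge\dots\wedge a_k\| .$$
This is the logarithm of the volume of $a_{k+1},\dots,a_g$ in $V_g/V_k$ for the quotient norm. The quotient norm satisfies \eqref{eq:lip}, so $|\Phi|\le m$. By the Oseledets theorem,
$$\frac1T\int_0^T\Phi(g_tq)\,dt\longrightarrow\lambda_{k+1}^++\dots+\lambda_g^+$$
almost everywhere. Since $\nu$ is invariant under the flow, the claim follows by dominated convergence.
\end{proof}

\begin{proposition}\label{prop:parts}
The function $D_k$ is $\nu$-integrable, and $\int D_k\,d\nu=\int\Phi\,d\nu$.
\end{proposition}
\begin{proof}
For every compactly supported Lipschitz function $f$ on $\Q$,
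\begin{equation}\label{eq:stokes}
\int\big(f\dv Z+df(Z)-f\,dA(Z)\big)\,d\nu=0 .
\end{equation}
Indeed, by a partition of unity we may assume that $f$ is supported in a product chart. All three terms are bounded, by Lemmas \ref{lem:field} and \ref{lem:growth} and the local boundedness of $D_k$. On almost every plaque we have $\int\dv(fe^{-A}Z)\,dx=0$, and integrating in $y$ gives \eqref{eq:stokes}.

Take $f=\chi_r^2$, with $\chi_r$ as in Lemma \ref{lem:cutoff}, and put
$$I_r=\int\chi_r^2D_k\,d\nu<\infty,\qquad\delta_r=\int\|d\chi_r\|^2\,d\nu .$$
By \eqref{eq:stokes}, Lemma \ref{lem:field} and the Cauchy-Schwarz inequality,
$$\Big|I_r-\int\chi_r^2\Phi\,d\nu\Big|=4\,\Big|\int\chi_r\,d\chi_r(Z)\,d\nu\Big|\le2\sqrt{mI_r\delta_r}.$$
In particular $I_r\le m+2\sqrt{mI_r\delta_r}$. Since $\delta_r\to0$, the sequence $I_r$ is bounded, and so the right-hand side of the display tends to zero. We conclude by monotone convergence for $I_r$ and dominated convergence for the other integral.
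\end{proof}

We now come to the main result.

\begin{theorem}\label{thm:main}
Let $\Q=\Q(1^{4g-4+p},-1^p)$ be a principal stratum of genus $g\ge1$, and let $\mu$ be its canonical probability measure. For every admissible $k<g$ (hence, by Theorem \ref{thm:simple}, for every $0\le k<g$),
\begin{equation}\label{eq:formula}
\lambda_{k+1}^++\dots+\lambda_g^+=\frac1{6g-7+2p}\int_{\Q^{(1)}}\left(\int_M\frac{K_k^2}{|q|}\right)d\mu(q).
\end{equation}
For every $1\le k\le g$,
\begin{equation}\label{eq:bounds}
\lambda_k^++\dots+\lambda_g^+>\frac{(g-k+1)^2}{6g-7+2p}\qquad\mbox{and}\qquad\lambda_k^+>\frac{g-k+1}{6g-7+2p}.
\end{equation}
\end{theorem}

For $p=0$, the first bound in \eqref{eq:bounds} with $k=1$ is asymptotic to $g/6$, while the true sum is asymptotic to $5g/18$. Since $\lambda_k^+<1$, the second bound is within a factor $6/\varepsilon$ of the truth for all $k\le(1-\varepsilon)g$. At the bottom of the spectrum, \eqref{eq:formula} says that $(6g-7+2p)\lambda_g^+$ is the average of $\int_M|\beta|^4/|q|$, where $\beta$ is a unit vector spanning $W_{g-1}$. So $\lambda_g^+$ has order exactly $1/g$ for fixed $p$ if and only if this average stays bounded. We do not know whether it does.

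The hypotheses enter through the holomorphy of $\xi_{ij}$. This form acquires poles if $q$ has a multiple zero. For the anti-invariant part it has poles even over simple zeros. In both cases $\Omega(\Re\xi_{ij},\Im\xi_{ij})$ is no longer a squared norm, and the positivity in Lemma \ref{lem:field} is lost.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The form $K_k$ is unchanged by rescaling $q$, so $D_k(q)=D_k(q/A)/A$. Formula \eqref{eq:formula} then follows from Lemma \ref{lem:growth}, Proposition \ref{prop:parts} and \eqref{eq:gamma}.

Let $q$ have unit area and let $m=g-k$. By the Cauchy-Schwarz inequality,
$$m^2=\left(\int_MK_k\right)^2\le\int_M\frac{K_k^2}{|q|}\int_M|q|=D_k(q).$$
Equality would force $K_k=m|q|$. This is impossible, since $K_k$ is smooth and $|q|$ is not differentiable at a simple zero of $q$.

Let $T(m)$ be the sum of the $m$ smallest among $\lambda_1^+,\dots,\lambda_g^+$. We have shown that $T(m)>m^2/(N-1)$ whenever $m\ge1$ and $g-m$ is admissible. Between consecutive values of $m$ for which $g-m$ is admissible, $T$ is affine, whereas $m^2$ is convex. Since $T(0)=0$, the inequality holds for all $1\le m\le g$. This is the first bound in \eqref{eq:bounds}. The second follows because $\lambda_k^+$ is the largest of the $g-k+1$ terms of the sum.
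\end{proof}

\section{Repeated Exponents on the Double Cover}\label{sec:repeat}

On the basis of numerical experiments, Trevi\~no \cite[\S3]{Tr} conjectured that in every stratum the $\hat g$ numbers $\lambda_i^+,\lambda_j^-$ are pairwise distinct. The following theorem disproves this and finds all the exceptions of smallest genus.

\begin{theorem}\label{thm:repeat}
In the strata $\Q(4,-1^4)$ and $\Q(2,2,-1^4)$ we have $\lambda_1^+=\lambda_2^-$. On every connected component of any other stratum with $\hat g\le3$, the spectrum of the cocycle on the double cover is simple.
\end{theorem}
\begin{proof}
By Theorems \ref{thm:Tr} and \ref{thm:simple}, a repetition must have the form $\lambda_i^+=\lambda_j^-$ with $j\ge2$. This requires $g\ge1$ and $g_-\ge2$. If $\hat g\le3$, it follows that $g=1$, $g_-=2$, and exactly four of the orders are odd. For any such stratum, Theorem \ref{thm:EKZ} and $\lambda_1^-=1$ give
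\begin{equation}\label{eq:diff}
\lambda_1^+-\lambda_2^-=1-\frac14\sum_{n_i\ \mathrm{odd}}\frac1{n_i+2}.
\end{equation}
Each of the four summands is at most $1$, with equality only for a pole. So the difference vanishes exactly when all four odd singularities are poles. The remaining orders are then even and add up to $4$. This leaves the two strata of the statement, and both are non-empty by \cite{MS93}.
\end{proof}

Chen and M\"oller \cite[Theorem 8.1]{CM} proved that $\lambda_1^+=2/(d+2)$ in $\Q(d,-1^d)$. The positive spectrum of the double cover of $\Q(4,-1^4)$ is therefore $1,\frac13,\frac13$. We do not know whether there are exceptions with $\hat g\geq4$.

\section{Deviations in Homology}\label{sec:dev}

Let $c_T\in H_1(M;\R)$ be the class obtained by closing up, with a short arc, a segment of length $T$ of a typical horizontal leaf. By \cite[Theorem 5]{Tr} and Theorem \ref{thm:simple}, for almost every $q$ there is a flag $\{0\}=F_0\subset F_1\subset\dots\subset F_g$ in $H_1(M;\R)$, with $\dim F_i=i$ and $F_g$ Lagrangian, which has the following property. If $\phi\in H^1(M;\R)$ vanishes on $F_{i-1}$ but not on $F_i$, then
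$$\limsup_{T\to\infty}\frac{\log|\langle\phi,c_T\rangle|}{\log T}=\lambda_i^+ .$$
Theorem \ref{thm:main} makes these rates effective.

\begin{corollary}
For almost every $q$ in $\Q(1^{4g-4+p},-1^p)$, every $1\le k\le g$ and every $\phi\in H^1(M;\R)$ which does not vanish on $F_k$,
$$\limsup_{T\to\infty}\frac{\log|\langle\phi,c_T\rangle|}{\log T}>\frac{g-k+1}{6g-7+2p}.$$
In particular, of any two closed curves with non-zero algebraic intersection number, at least one has algebraic intersection with $c_T$ exceeding $T^{1/(6g-7+2p)}$ in absolute value for arbitrarily large $T$.
\end{corollary}
\begin{proof}
In the first statement the upper limit equals $\lambda_i^+$ for some $i\le k$, and \eqref{eq:bounds} applies. For the second, the annihilator of $F_g$ is Lagrangian, so it cannot contain the Poincar\'e duals of both curves.
\end{proof}

\appendix
\section{Comparison with known values}

Nothing in this appendix is used above. The table compares the smallest positive exponent of one part of the cocycle with $1/(\dim_\C\Q_\kappa-1)$, which is our bound for the invariant part of a principal stratum. The values are taken from the appendix of \cite{Tr}, where the decimals are numerical approximations. The last line instead follows rigorously from \cite[Theorem 8.1]{CM} and \eqref{eq:diff}.

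\medskip
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
Stratum & Exponent & $1/(\dim_\C\Q_\kappa-1)$ & Covered by Theorem \ref{thm:main}\\
\hline
$\Q(1^2,-1^2)$ & $\lambda_1^+=2/3$ & $1/3$ & yes\\
$\Q(1^3,-1^3)$ & $\lambda_1^+\approx0.545$ & $1/5$ & yes\\
$\Q(1^4,-1^4)$ & $\lambda_1^+\approx0.477$ & $1/7$ & yes\\
\hline
$\Q(8)$ & $\lambda_3^+\approx0.142$ & $1/4$ & no\\
$\Q(1^3,-1^3)$ & $\lambda_3^-\approx0.176$ & $1/5$ & no\\
$\Q(3,-1^3)$ & $\lambda_2^-=1/5$ & $1/3$ & no\\
\hline
\end{tabular}
\end{center}
\medskip

The last line shows that the bound $1/(\dim_\C\Q_\kappa-1)$ does not hold for all exponents of all strata. The two lines above it indicate that neither restriction in Theorem \ref{thm:main} can be removed without changing the constant.

\end{document}
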